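# A short proof of Hertl's theorem on observer moduli spaces of positively curved metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hertl showed that the observer moduli space of positively curved metrics on $\mathbb{CP}^n$ has non-trivial higher homotopy groups. We give a short proof that treats all his degrees at once, using the defining relation of Chern classes. It needs no slice theorem, no classifying spaces of diffeomorphism groups and no results on spaces of homotopy equivalences. It also yields an element of infinite order in $\pi_2$, where only a finite lower bound on the order was known. The same method proves and strengthens Hertl's two theorems on positive scalar curvature.

## 1. Results

Let $M$ be a closed, connected, oriented smooth manifold of dimension $d$, and let $x_0\in M$. Let $\mathcal R$ be the space of Riemannian metrics on $M$, with the $C^\infty$ topology. Let $\mathcal D=\mathrm{Diff}_{x_0}(M)$ be the group of diffeomorphisms $\phi$ with $\phi(x_0)=x_0$ and $D_{x_0}\phi=\mathrm{id}$. It acts on $\mathcal R$ by push-forward.

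By a *condition* $C$ we mean any subset $\mathcal R^C\subset\mathcal R$ that is invariant under orientation-preserving diffeomorphisms. It need not be open. The *observer moduli spaces* are
$$\mathcal M=\mathcal R/\mathcal D,\qquad \mathcal M^C(M)=\mathcal R^C/\mathcal D .$$

### Previous results

Non-trivial higher homotopy groups of observer moduli spaces were found for positive scalar curvature by Botvinnik, Hanke, Schick and Walsh [BHSW], and for positive Ricci curvature by Botvinnik, Walsh and Wraith [BWW]. The first result for positive sectional curvature is the main theorem of [He].

**Theorem** (Hertl [He, Theorem A]). *Let $n\ge2$, and let $g_{FS}$ be the Fubini–Study metric. Let $C$ be $\sec>0$, or any open diffeomorphism-invariant curvature condition implied by it.*

1. *The group $\pi_2(\mathcal M^C(\mathbb{CP}^n),[g_{FS}])$ has an element of order at least $n+1$ if $n$ is even, and at least $(n+1)/2$ if $n$ is odd.*
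2. *For odd $j$ with $3\le j\le n-1$, we have $\pi_{2j}(\mathcal M^C(\mathbb{CP}^n),[g_{FS}])\otimes\mathbb Q\neq0$.*

The only proof I know of is Hertl's. It compares $\mathcal M^C$ with a homotopy quotient, by means of a slice theorem for $\mathcal D$ derived from Ebin's [Eb]. It detects the classes using the results of Sasao [Sa] and Sullivan [Su] on homotopy self-equivalences of $\mathbb{CP}^n$. The two parts have separate arguments: a reduction of structure group for (1), and a rational lifting argument for (2).

### What is new

**Theorem 1.** *Let $n\ge2$ and let $C$ be any condition satisfied by $g_{FS}$. For every odd $j$ with $1\le j\le n-1$, the group $\pi_{2j}(\mathcal M^C(\mathbb{CP}^n),[g_{FS}])$ contains an element of infinite order.*

The cases $j\geq 3$ give part (2) of Hertl's theorem, and the case $j=1$ strengthens part (1).

Like Hertl, we use projective bundles with their fibrewise Fubini–Study metrics. The simplification comes from remembering the observer, which gives the bundle a section. If the family is null-homotopic, a degree-two class $\xi$ that vanishes on this section must satisfy $\xi^{n+1}=0$. A non-zero Chern class prevents this.

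Besides elementary topology and Riemannian geometry, the proof uses only the three textbook facts on vector bundles stated in §3. Everything needed about moduli spaces is proved in §2.

The same method gives a second result.

**Theorem 2.** *Let $d\ge3$, let $C$ be any condition on $M$, and let $g\in\mathcal R^C$. If there are $r$ maps $S^2\to M$ whose classes in $H_2(M;\mathbb Q)$ are linearly independent, then*
$$\dim_{\mathbb Q}\ \pi_2(\mathcal M^C(M),[g])\otimes\mathbb Q\ \ge\ r .$$

This applies to the connected sum of any closed, connected, oriented 4-manifold with $r$ copies of $\mathbb{CP}^2$ or $\overline{\mathbb{CP}}{}^2$: take a projective line in each copy. For positive scalar curvature it therefore contains [He, Theorem B], which gives $\pi_2\ne0$ when $r=1$. It also contains [He, Theorem C], which gives rank at least $r$ when the sum is simply connected and has signature zero.

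### Credit for the ideas

Lemma 3 below is known as a consequence of Ebin's work; see [BHSW, §1] and [He, §2]. Our direct proof applies Whitney's embedding construction to normal coordinates, in the spirit of Cheeger's finiteness theorem [Ch]. Reznikov [Re] and Kędra–McDuff [KM] detect bundles by powers of a normalised degree-two class, and [KM] also treats groups that fix a point. The binomial computation in §4 is the degree-two case of Gottlieb's argument on evaluation subgroups [Go].

## 2. A consequence of being null-homotopic

Cohomology has rational coefficients throughout. Put
$$\mathcal E=(\mathcal R\times M)/\mathcal D,\qquad\text{where}\quad \phi\cdot(g,p)=(\phi_*g,\phi(p)).$$
The projection $\mathcal E\to\mathcal M$ has the continuous section $s[g]=[g,x_0]$.

**Lemma 3.** *The projection $\mathcal E\to\mathcal M$ is a locally trivial bundle, and $p\mapsto[g,p]$ identifies $M$ with the fibre over $[g]$.*

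*Proof.* Write $T=T_{x_0}M$. For $g\in\mathcal R$ and $v\in T$, let $\gamma(t)=\exp^g_{x_0}(tv)$, and let $\Pi$ be parallel transport along $\gamma|_{[0,1]}$. Define
$$\kappa^g_v:T\to M,\qquad \kappa_v^g(w)=\exp^g_{\gamma(1)}(\Pi w).$$
This map is obtained by solving ordinary differential equations, so it depends continuously on $g$, with all derivatives on compact sets. Each $\phi\in\mathcal D$ is an isometry from $g$ to $\phi_*g$ that fixes $T$ pointwise. Hence
$$\kappa_v^{\phi_*g}=\phi\circ\kappa_v^g. \tag{1}$$

Fix $h\in\mathcal R$. Each $\kappa^h_v$ is a local diffeomorphism at $0$. By Hopf–Rinow, every point of $M$ equals $\kappa^h_v(0)$ for some $v$. So there are vectors $v_1,\dots,v_N$ and closed balls $K_i\subset T$ about $0$ such that each $\kappa^h_{v_i}$ embeds $K_i$, and the images of the balls $\frac12K_i$ cover $M$. Write $\kappa_i^g=\kappa^g_{v_i}|_{K_i}$. Choose smooth functions $\beta_i$, supported in the interior of $K_i$ and equal to $1$ on $\frac12K_i$.

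Let $U_0$ be the open set of metrics $g$ for which all the $\kappa_i^g$ are embeddings. For $g\in U_0$, define
$$\iota_g:M\to(\mathbb R\oplus T)^N$$
by letting its $i$-th component send $\kappa_i^g(w)$ to $\beta_i(w)\,(1,w)$ and vanish outside the image of $\kappa_i^g$.

This component is smooth and depends continuously on $g$ in the $C^\infty$ topology. Near an interior point of the image, this follows from the inverse function theorem. Near any other point, the component vanishes for all nearby metrics.

The map $\iota_h$ is an embedding. Indeed, at every point some component $(t,z)$ has $t\ne0$, and wherever this holds the point is recovered smoothly as $\kappa^h_i(z/t)$. Choose a tubular neighbourhood $O$ of $\iota_h(M)$ and a smooth map $\rho:O\to M$ with $\rho\circ\iota_h=\mathrm{id}$. Set
$$U=\{g\in U_0:\ \iota_g(M)\subset O\ \text{ and }\ F_g:=\rho\circ\iota_g\ \text{ is a diffeomorphism of } M\}.$$
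This set contains $h$. It is open because diffeomorphisms, like embeddings, form an open set of maps [Hi, Ch. 2, §1].

By (1), the set $U_0$ is $\mathcal D$-invariant and $\iota_{\phi_*g}=\iota_g\circ\phi^{-1}$. So $U$ is $\mathcal D$-invariant too, and
$$F_{\phi_*g}(\phi(p))=F_g(p).$$
The homeomorphism $(g,p)\mapsto(g,F_g(p))$ of $U\times M$ therefore turns the diagonal action into the action on the first factor alone. Since orbit maps are open, it descends to a trivialisation $\mathcal E|_{U/\mathcal D}\cong(U/\mathcal D)\times M$ over a neighbourhood of $[h]$. ∎

Let $\mathrm{Fr}^+$ be the connected manifold of positively oriented frames of $M$. Fix such a frame $e_0$ at $x_0$. The next fact is standard.

**Lemma 4.** *Every $e\in\mathrm{Fr}^+$ is carried to $e_0$ by a diffeomorphism. Locally in $e$, this diffeomorphism can be chosen continuously.*

*Proof.* Take a chart in which $e$ is the standard frame at $0\in\mathbb R^d$. Let $\chi$ be a cut-off function supported in the chart and equal to $1$ near $0$. For $(u,A)\in\mathbb R^d\times\mathbb R^{d\times d}$, let $\phi_{u,A}$ be the time-one flow of the vector field $\chi(z)(u+Az)$. The map
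$$(u,A)\mapsto(\phi_{u,A})_*e=\big(\phi_{u,A}(0),\,D_0\phi_{u,A}\big)$$
has derivative the identity at $(0,0)$. By the inverse function theorem, every frame $e'$ near $e$ is the image of $e$ under a diffeomorphism $\psi_{e'}$ depending continuously on $e'$.

So the orbits of the group of orientation-preserving diffeomorphisms on $\mathrm{Fr}^+$ are open, and there is only one orbit. If $\theta$ carries $e$ to $e_0$, then $\theta\circ\psi_{e'}^{-1}$ carries $e'$ to $e_0$. ∎

Now let $g\in\mathcal R^C$. A *framed $(M,g)$-bundle* over $B$ consists of:

- a bundle $Y\to B$ with fibre $M$, whose structure group acts by orientation-preserving isometries of $g$;
- a continuous section $\sigma$;
- a continuous family of positively oriented frames $e_b$ of $T_{\sigma(b)}Y_b$.

Each fibre $Y_b$ carries a copy $g_b$ of $g$. Choose a diffeomorphism $\theta_b:Y_b\to M$ carrying $e_b$ to $e_0$. It preserves orientation, so we may define
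$$f:B\to\mathcal M^C(M),\qquad f(b)=[(\theta_b)_*g_b],$$
$$\hat f:Y\to\mathcal E,\qquad \hat f(y)=[(\theta_b)_*g_b,\ \theta_b(y)]\quad\text{for } y\in Y_b .$$
Two choices of $\theta_b$ differ by an element of $\mathcal D$, so both maps are well defined. They are continuous by Lemma 4. The construction commutes with pulling back along maps $B'\to B$.

**Proposition 5.** *Suppose that $B=S^k$ with $k\ge2$, and that $f$ is null-homotopic. Then there is a homeomorphism $Y\cong S^k\times M$ over $S^k$ under which every $\xi\in H^2(Y)$ has the form*
$$\xi=\sigma^*\xi\times1+1\times a,$$
*where $a\in H^2(M)$ is the restriction of $\xi$ to a fibre.*

*Proof.* Regard $f$ as a map to $\mathcal M$. By Lemma 3, $\hat f$ gives a continuous bijection $Y\to f^*\mathcal E$ from a compact space to a Hausdorff space. It is therefore a homeomorphism. It carries $\sigma$ to the pull-back of $s$.

Extend $f$ over the disc $D^{k+1}$. The pull-back of $\mathcal E$ to the disc is locally trivial by Lemma 3, hence trivial. Restricting to the boundary gives $Y\cong S^k\times M$. In this trivialisation $\sigma(b)=(b,\tau(b))$, and $\tau$ extends over the disc because the pull-back of $s$ does.

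By the Künneth formula, $\xi=t\times1+1\times a$ for some $t\in H^2(S^k)$. Since $\tau$ is null-homotopic, $\sigma^*\xi=t+\tau^*a=t$. ∎

## 3. Proof of Theorem 1

We use three textbook facts.

**(a)** For $1\le j\le n$, some complex vector bundle of rank $n$ over $S^{2j}$ has $c_j\ne0$. The Bott generator has $c_j=\pm(j-1)!$; see [Hu, Ch. 20].

**(b)** For odd $j\le n-1$, the group $\pi_{2j-1}(SO(2n))$ is $\mathbb Z/2$ or $0$. This is Bott periodicity [Bo], since $2j-1$ is in the stable range and is $1$ or $5$ modulo $8$.

**(c)** Let $W$ be a complex vector bundle of rank $n+1$, and let $\pi:\mathbb P(W)\to B$ be its bundle of lines. Let $L$ be the tautological line bundle and put $\xi=c_1(L^*)$. Then $\sum_{i=0}^{n+1}\pi^*c_i(W)\,\xi^{n+1-i}=0$; see [BT, §20].

**The element.** Since $\mathbb{CP}^n$ is homogeneous, we may take $x_0=[0:\dots:0:1]$. Let $V$ be the pull-back of the bundle in (a) under a map $S^{2j}\to S^{2j}$ of degree two. This doubles both $c_j$ and the class of the clutching function. So $c_j(V)\ne0$, and by (b) the underlying real bundle $V_{\mathbb R}$ is trivial.

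Give $V$ a Hermitian metric and put
$$Y=\mathbb P(V\oplus\mathbb C),\qquad \sigma(b)=[0:1].$$
The structure group $U(n)$ acts on $\mathbb{CP}^n$ by orientation-preserving isometries of $g_{FS}$. The chart $v\mapsto[v:1]$ identifies $T_{\sigma(b)}Y_b$ with $V_b$, so a trivialisation of $V_{\mathbb R}$ provides frames $e_b$.

Identify the fibre of $V$ over the base point unitarily with $\mathbb C^n$. After multiplying all the frames by one constant matrix, the frame there is $e_0$, and so all of them are positively oriented. Thus $Y$ is a framed $(\mathbb{CP}^n,g_{FS})$-bundle, and it defines
$$[f]\in\pi_{2j}(\mathcal M^C(\mathbb{CP}^n),[g_{FS}]).$$

**It has infinite order.** Suppose that $m[f]=0$. Let $\mu:S^{2j}\to S^{2j}$ be a based map of degree $m$. Then $f\circ\mu$ is null-homotopic, so Proposition 5 applies to $\mu^*Y=\mathbb P(\mu^*V\oplus\mathbb C)$.

Along the section, $L$ is the trivial summand $\mathbb C$. Hence $\xi=c_1(L^*)$ vanishes on the section, and Proposition 5 gives $\xi=1\times a$ with $a$ a generator of $H^2(\mathbb{CP}^n)$. Over $S^{2j}$, all Chern classes other than $c_0$ and $c_j$ vanish. So (c) reads
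$$1\times a^{n+1}+m\,c_j(V)\times a^{n+1-j}=0\qquad\text{in }H^*(S^{2j}\times\mathbb{CP}^n).$$
Here $a^{n+1}=0$, while $c_j(V)\ne0$ and $a^{n+1-j}\ne0$. Therefore $m=0$. ∎

**Remark.** For $j=1$, forgetting the section leaves a projective bundle classified by an element of $\pi_2(BPU(n+1))=\mathbb Z/(n+1)$. The argument in [He] uses this element, which explains its finite bound. Keeping the section retains the integer $c_1(V)$.

## 4. Proof of Theorem 2

We keep the metric fixed and move the observer. Let $q:\mathrm{Fr}^+\to M$ be the projection. The product $Y=\mathrm{Fr}^+\times M$ is a framed $(M,g)$-bundle over $\mathrm{Fr}^+$, with section $\sigma(e)=(e,q(e))$ and frame $e$ at $\sigma(e)$. It defines a map $f:\mathrm{Fr}^+\to\mathcal M^C(M)$ with $f(e_0)=[g]$. Let
$$\eta:\pi_2(\mathrm{Fr}^+,e_0)\to H_2(M;\mathbb Q)$$
be $q_*$ followed by the Hurewicz map. We claim that $\ker f_*\subset\ker\eta$.

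Let $\alpha:S^2\to\mathrm{Fr}^+$ be such that $f\circ\alpha$ is null-homotopic. Take a non-zero $c\in H^2(M)$, and let $m$ be least with $c^m=0$. Let $\xi=\mathrm{pr}_2^*c$ on $\alpha^*Y=S^2\times M$, so that $\xi^m=0$. In the new trivialisation supplied by Proposition 5,
$$\xi=t\times1+1\times a,\qquad t=(q\circ\alpha)^*c .$$
The class $a$ is the image of $c$ under a homeomorphism of $M$, so $a^m=0$ and $a^{m-1}\ne0$. Since $t^2=0$, we get
$$0=\xi^m=m\,t\times a^{m-1}.$$
Thus $(q\circ\alpha)^*c=0$ for every $c$, which proves the claim.

It follows that $\operatorname{im}\eta$ is a quotient of $\operatorname{im}f_*$. The fibre $GL_d^+(\mathbb R)$ of $q$ has fundamental group $\mathbb Z/2$, so twice any element of $\pi_2(M)$ lifts to $\pi_2(\mathrm{Fr}^+)$. Hence $\operatorname{im}\eta$ has rank at least $r$, and so does $\operatorname{im}f_*$. ∎
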